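\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathbb{D}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ip}[3]{\left(#1,#2\right)_{#3}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of energy stability and self-adjointness for
finite difference approximations of anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almquist and Dunham proved that their summation-by-parts discretization of the
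anisotropic elastic wave equation is energy stable and self-adjoint on
curvilinear multiblock grids, with Robin, displacement, and interface conditions
imposed weakly. We give a short proof of this result, with the same penalties
and no additional assumptions. The discrete operator, penalties included, depends
linearly on the stiffness tensor. It is therefore enough to consider a stiffness
that has rank one at a single grid point and vanishes at all others. In that
case stability is an identity for a quadratic polynomial in at most $d+1$ real
variables, where $d$ is the dimension, and the identity is the same for all
three types of conditions. The reduction also shows that the lower bound on the
penalty parameter cannot be improved.
\end{abstract}

\section{Introduction}
This paper concerns the stability of high-order finite difference methods for
elastic waves in anisotropic solids. A standard way to obtain stable methods is
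to combine summation-by-parts (SBP) operators \cite{KreissScherer} with penalties
known as simultaneous approximation terms (SATs) \cite{Carpenter}. Duru and Virta
\cite{DuruVirta} treated isotropic elasticity in this way, using fully compatible
second-derivative operators \cite{MattssonParisi}. In \cite{AD}, Almquist and
Dunham constructed SATs for general anisotropic materials on curvilinear
multiblock grids. Their main result is that the scheme is self-adjoint, and that
it is energy stable when a dimensionless penalty parameter satisfies
$\beta\geq1$.

The difficulty in such results is to show that the conserved discrete energy,
which contains indefinite surface terms, is non-negative. The usual technique is
to ``borrow'' from the volume terms by bounding them below by surface terms
\cite{MattssonHamIaccarino,ADLaplace}. The proof in \cite{AD} first shows that
semidefiniteness of the stiffness survives the coordinate transformation, a
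contraction, and insertion in the remainder of the second-derivative operator. It
then carries a borrowing inequality from one dimension to the reference cube and
on to the physical domain. Finally it completes tensor-valued squares, once for
displacement conditions and again for interfaces. Related analyses of scalar
equations with tensor coefficients include
\cite{YanCreanHicken,KozdonEricksonWilcox,EricksonKozdonHarvey,Muir}.

Here we decompose the material instead of estimating the energy. The discrete
strain energy, SATs included, is linear in the stiffness, and every admissible
stiffness is a sum of rank-one tensors that are each supported at one grid point.
For such a tensor the volume and surface integrals have at most one term each,
and the remainder is that of a scalar equation. All that is left of the stability
analysis is the identity
\begin{equation}\label{eq:squares}
  \varepsilon^2-2\varepsilon\sum_{f=1}^{\kappa}y_f+\gamma\sum_{f=1}^{\kappa}y_f^2
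  =\Big(1-\frac{\kappa}{\gamma}\Big)\varepsilon^2
  +\frac1\gamma\sum_{f=1}^{\kappa}(\varepsilon-\gamma y_f)^2
\end{equation}
for real numbers, in which $\gamma=\beta d$ and $\kappa\leq d$ is the number of
block faces through the grid point. We need no borrowing inequality, no
definiteness properties of the transformed stiffness, and no separate stability
argument for interfaces.

Several ingredients have been used before. Del Rey Fern\'andez and Zingg
\cite{DelReyZingg} expand second-derivative operators in the nodal values of a
scalar coefficient, and a nodal expansion of the remainder appears in
\cite[Lemma~1]{AD}. Kozdon, Erickson, and Wilcox \cite{KozdonEricksonWilcox} use
linearity in the coefficient to split off its smallest eigenvalue before
borrowing. Our common notation for boundaries and interfaces is the
numerical-flux device of discontinuous Galerkin methods \cite{Arnold}, which
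Erickson, Kozdon, and Harvey \cite{EricksonKozdonHarvey} used to write a unified
SBP energy for the scalar wave equation. Comparing a penalty with a number of
faces is familiar from the second method of Bassi and Rebay, see
\cite{Arnold,YanCreanHicken}. Our contribution is the reduction of the whole
scheme, SATs included, to one grid point and rank one. We have not seen this
reduction elsewhere.

Sections~\ref{sec:notation}--\ref{sec:sat} fix notation, restate the problem and
the scheme of \cite{AD}, and put the scheme in weak form.
Section~\ref{sec:proof} contains the theorem and its proof, and
Section~\ref{sec:conclusions} concludes. No result of \cite{AD} is used.

\section{Notation conventions}\label{sec:notation}
The indices $I,K$ refer to physical directions, $i,k$ to reference directions,
and $j,\ell$ to displacement components. They run from $1$ to $d$ and are summed
when repeated, unless the sum is written out or we state otherwise. No sum is
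implied over grid points $p$ or faces $f$. Grid functions are set in boldface, and
$\bu$ has the scalar components $\bu_j$. Coefficients act on grid functions by
pointwise multiplication. Normals and other surface quantities belong to a face,
so a point on an edge carries one value for each face that contains it.

\section{Equations of linear elasticity}\label{sec:elasticity}
In a bounded domain $\Omega\subset\R^d$ with coordinates $X_I$, the unforced
elastic wave equation is
\begin{equation}\label{eq:pde}
  \rho\ddot u_j=\partial_I C_{IjK\ell}\,\partial_K u_\ell ,
\end{equation}
where $\rho>0$. We call the stiffness $C$ \emph{admissible} if, at every point,
\begin{equation}\label{eq:admissible}
  C_{IjK\ell}=C_{K\ell Ij},\qquad
  S_{Ij}C_{IjK\ell}S_{K\ell}\geq0\quad\forall S\in\R^{d\times d}.
\end{equation}
In other words, $C$ is a symmetric positive semidefinite $d^2\times d^2$ matrix.
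Minor symmetry, definiteness, and smoothness are not assumed. The traction on a
surface with outward unit normal $n$ is
$\tau_j=n_IC_{IjK\ell}\partial_Ku_\ell$.

The domain is divided into blocks, and each face $f$ of each block carries one of
the conditions
\begin{equation}\label{eq:conditions}
\begin{array}{ll}
  \tau+Uu=g & \text{(Robin)},\\
  u=g & \text{(displacement)},\\
  u-u'=V,\quad \tau+\tau'=\Theta & \text{(interface)}.
\end{array}
\end{equation}
Here $U$ is a symmetric positive semidefinite $d\times d$ matrix, and $g$, $V$,
$\Theta$ are data. An interface consists of two faces $f$ and $f'$, and a prime
marks a quantity evaluated on the opposite face, with the normal and material of
that face. In particular, $V'=-V$ and $\Theta'=\Theta$.

\subsection{Coordinate transformation}
Each block is the image of the cube $[0,1]^d$, which has coordinates $x_i$ and
outward unit normal $\nu$. Let $F_{Ii}=\partial x_i/\partial X_I$, let
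$J=\det F^{-1}>0$, and let $\hJ>0$ be the surface area scale factor. In reference
coordinates the right-hand side of \eqref{eq:pde} is
$J^{-1}\partial_ic_{ijk\ell}\partial_ku_\ell$. The transformed stiffness $c$ and
the normals satisfy
\begin{equation}\label{eq:metric}
  c_{ijk\ell}=JF_{Ii}C_{IjK\ell}F_{Kk},\qquad \hJ n_I=JF_{Ii}\nu_i .
\end{equation}
On the grid, $F$ may be exact or approximate. We only require that $J$ and $\hJ$
are positive and that $c$ and $n$ are computed from \eqref{eq:metric}.

\section{Summation-by-parts operators}\label{sec:sbp}
Consider a one-dimensional grid that includes both end points, and let
$B_x=\operatorname{diag}(-1,0,\dots,0,1)$. Let $H_x$ be a positive diagonal
quadrature matrix whose first and last entries equal $h_1$. Fully compatible SBP
operators $D_x\approx\partial_x$ and $D_{xx}(b)\approx\partial_xb\partial_x$
satisfy
\begin{equation}\label{eq:sbp1d}
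\begin{aligned}
  H_xD_x&=B_x-D_x^TH_x,\\
  H_xD_{xx}(b)&=B_xbD_x-D_x^TH_xbD_x-R_{xx}(b),
\end{aligned}
\end{equation}
where the remainder has the following property:
\begin{equation}\label{eq:R}
\begin{gathered}
  \text{$R_{xx}(b)$ is linear in the scalar coefficient $b$, symmetric,}\\
  \text{and positive semidefinite when $b\geq0$.}
\end{gathered}
\end{equation}
The operators of \cite{AD}, which are adapted from \cite{Mattsson}, have
$R_{xx}(b)=\sum_\alpha\mathcal D_\alpha^TB_\alpha(b)\mathcal D_\alpha$. The
$\mathcal D_\alpha$ are differences of order at least two, and the $B_\alpha(b)$
are diagonal matrices whose entries are fixed convex combinations of the values
of $b$. Thus \eqref{eq:R} holds. It also holds for the wide-stencil operator
$D_xbD_x$, for which $R_{xx}=0$.

\subsection{Multi-dimensional operators}
Each block carries a tensor-product grid. Let $D_i$ apply $D_x$ along the grid
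lines in direction $i$, and set $D_I=F_{Ii}D_i$. Let $\cD_{ik}(b)$ equal $D_ibD_k$
if $i\neq k$, and let it apply $D_{xx}(b)$ along the lines in direction $i$ if
$i=k$. We write $H$ and $H_f$ for the tensor-product quadratures on the cube and
on a face, and $e_f^T$ for restriction to a face. Using \eqref{eq:sbp1d} on every
line in direction $i$ gives, for fixed $i$ and $k$,
\begin{equation}\label{eq:sbpnd}
  H\cD_{ik}(b)=\sum_f e_fH_fe_f^T\nu_ibD_k-D_i^THbD_k-\delta_{ik}R_i(b).
\end{equation}
The matrix $R_i(b)$ acts on each such line as $R_{xx}(b)$ times the positive
quadrature weight of the remaining directions. Hence it too has property
\eqref{eq:R}.

From now on the grid is the disjoint union of the block grids, so that every grid
point belongs to exactly one block. Let $m_p$ and $s_{fp}$ be the diagonal entries
of $JH$ and $\hJ H_f$, and define, for scalar or vector-valued grid functions,
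\begin{equation}
  \ip{\bphi}{\bu}{\Omega}=\sum_p m_p\,\bphi(p)\cdot\bu(p),\qquad
  \ip{\bphi}{\bu}{f}=\sum_{p\in f}s_{fp}\,\bphi(p)\cdot\bu(p).
\end{equation}
Note that $s_{fp}/m_p=\hJ/(h_1J)$, where $h_1$ refers to the direction normal to
$f$. As in \cite{AD}, interfaces are conforming: the points of $f$ and $f'$ are
paired, and paired points have the same surface weight.

\subsection{The discrete elastic operator}
The discrete elastic operator and the discrete traction are
\begin{equation}
  (\cD\bu)_j=J^{-1}\cD_{ik}(c_{ijk\ell})\bu_\ell,\qquad
  (\cT\bu)_j=n_IC_{IjK\ell}D_K\bu_\ell .
\end{equation}
Put $b=c_{ijk\ell}$ in \eqref{eq:sbpnd}, multiply by $\bphi_j^T$ and $\bu_\ell$,
and sum over indices and blocks. Since \eqref{eq:metric} gives
$\nu_ic_{ijk\ell}D_k\bu_\ell=\hJ(\cT\bu)_j$, the result is
\begin{equation}\label{eq:green}
  \ip{\bphi}{\cD\bu}{\Omega}=\sum_f\ip{\bphi}{\cT\bu}{f}
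  -\ip{D_I\bphi_j}{C_{IjK\ell}D_K\bu_\ell}{\Omega}-W(\bphi,\bu),
\end{equation}
where
\begin{equation}\label{eq:W}
  W(\bphi,\bu)=\sum_{i}\bphi_j^TR_i(c_{iji\ell})\bu_\ell .
\end{equation}

\section{Boundary and interface SATs}\label{sec:sat}
The scheme of \cite{AD} is
\begin{equation}\label{eq:scheme}
  \rho\ddot\bu=\cD\bu+SAT,\qquad
  \ip{\bphi}{SAT}{\Omega}=\sum_fS_f\quad\forall\bphi .
\end{equation}
On Robin, displacement, and interface faces, respectively,
\begin{equation}\label{eq:sats}
\begin{aligned}
  S_f&=-\ip{\bphi}{\cT\bu+U\bu-\bg}{f},\\
  S_f&=\ip{\cT\bphi-\cZ\bphi}{\bu-\bg}{f},\\
  S_f&=\ip{\tfrac12\cT\bphi-\tfrac14(\cZ+\cZ')\bphi}{\bu-\bu'-\mathbf V}{f}
       -\tfrac12\ip{\bphi}{\cT\bu+(\cT\bu)'-\boldsymbol\Theta}{f},
\end{aligned}
\end{equation}
and the penalty matrix at a point $p\in f$ is
\begin{equation}\label{eq:Z}
  \cZ_{j\ell}=\beta\frac{d\hJ}{h_1J}\,n_IC_{IjK\ell}n_K
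  =\beta d\,\frac{s_{fp}}{m_p}\,n_IC_{IjK\ell}n_K .
\end{equation}
The data, like a body force, contribute a term that does not depend on $\bu$, and
we set them to zero for the stability analysis. Then $\cD\bu+SAT=\cD^{tot}\bu$ for
a matrix $\cD^{tot}$, and we define
\begin{equation}
  a(\bphi,\bu)=-\ip{\bphi}{\cD^{tot}\bu}{\Omega}.
\end{equation}

To write out $a$, let $\jump{\bu}$ stand for $0$ on a Robin face, $\bu$ on a
displacement face, and $\frac12(\bu-\bu')$ on an interface face. Then
\begin{equation}\label{eq:split}
  a(\bphi,\bu)=a_C(\bphi,\bu)+\sum_{f\text{ Robin}}\ip{\bphi}{U\bu}{f},
\end{equation}
where
\begin{equation}\label{eq:aC}
\begin{aligned}
  a_C(\bphi,\bu)={}&W(\bphi,\bu)+\ip{D_I\bphi_j}{C_{IjK\ell}D_K\bu_\ell}{\Omega}\\
  &-\sum_f\Big\{\ip{\jump{\bphi}}{\cT\bu}{f}+\ip{\cT\bphi}{\jump{\bu}}{f}
  -\ip{\cZ\jump{\bphi}}{\jump{\bu}}{f}\Big\}.
\end{aligned}
\end{equation}
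Indeed, by \eqref{eq:green} each face contributes $\ip{\bphi}{\cT\bu}{f}+S_f$ to
$-a$. This is $-\ip{\bphi}{U\bu}{f}$ on a Robin face and the expression in braces
on a displacement face. At an interface, add the contributions of $f$ and $f'$.
Because the surface weights agree, the terms that contain the operators $\cT$ and
$\cZ$ of the face $f$ are
\[
  \ip{\bphi-\tfrac12\bphi-\tfrac12\bphi'}{\cT\bu}{f}
  +\tfrac12\ip{\cT\bphi}{\bu-\bu'}{f}
  -\tfrac14\ip{\cZ(\bphi-\bphi')}{\bu-\bu'}{f},
\]
which is again the expression in braces. The other terms give the same expression
for $f'$.

\section{Energy stability and self-adjointness}\label{sec:proof}
The following theorem contains Theorems~1--5 of \cite{AD} and the stability
result for Robin conditions proved there.

\begin{theorem}\label{thm:main}
Let $C$ be admissible and let $\beta\geq1$. For any number of blocks and any
combination of the conditions \eqref{eq:conditions}, the forms $W$ and $a$ are
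symmetric and positive semidefinite. Consequently:
\begin{enumerate}
\item[(i)] $\cD$ is a fully compatible SBP operator on $\Omega$, that is,
\eqref{eq:green} holds with a symmetric positive semidefinite remainder.
\item[(ii)] $\cD^{tot}$ is self-adjoint:
$\ip{\bphi}{\cD^{tot}\bu}{\Omega}=\ip{\cD^{tot}\bphi}{\bu}{\Omega}$ for all
$\bphi$ and $\bu$.
\item[(iii)] The scheme \eqref{eq:scheme} is energy stable: with zero data, the
energy
\[
  E=\tfrac12\ip{\dot\bu}{\rho\dot\bu}{\Omega}+\tfrac12a(\bu,\bu)
\]
is a sum of two non-negative terms and is constant in time.
\end{enumerate}
\end{theorem}

\begin{proof}
The Robin sum in \eqref{eq:split} is symmetric and positive semidefinite because
$U$ is, so we need only consider $W$ and $a_C$. Both are linear in the grid values
of $C$, since $c$, $\cT$, and $\cZ$ are linear in $C$ and $R_i(b)$ is linear in
$b$. By \eqref{eq:admissible} and the spectral theorem, applied at each grid
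point, $C$ is a finite sum of fields of the form
\begin{equation}\label{eq:rankone}
  C_{IjK\ell}=\sigma_{Ij}\sigma_{K\ell}\,\chi_p ,
\end{equation}
where $\sigma$ is a constant real $d\times d$ matrix and $\chi_p$ equals $1$ at
the grid point $p$ and $0$ elsewhere. Sums of symmetric positive semidefinite
forms are symmetric positive semidefinite. We may therefore assume
\eqref{eq:rankone}.

Now $c_{ijk\ell}=J(p)\,t_{ij}t_{k\ell}\,\chi_p$ with the constants
$t_{ij}=F_{Ii}(p)\sigma_{Ij}$, and so
\begin{equation}\label{eq:Wpoint}
  W(\bphi,\bu)=J(p)\sum_i(t_{ij}\bphi_j)^TR_i(\chi_p)(t_{i\ell}\bu_\ell).
\end{equation}
This form is symmetric and positive semidefinite by \eqref{eq:R}, because
$\chi_p\geq0$.

In the other terms of \eqref{eq:aC}, only the point $p$ contributes. Define the
real numbers
\[
  \varepsilon(\bu)=\sigma_{Ij}(D_I\bu_j)(p),\qquad
  y_f(\bu)=\frac{s_{fp}}{m_p}\,n_I\sigma_{Ij}\jump{\bu}_j(p)\quad(f\ni p),
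\]
where $n$ and $\jump{\cdot}$ are those of the face $f$. At $p$ we have
$(\cT\bu)_j=n_I\sigma_{Ij}\,\varepsilon(\bu)$ and
$(\cZ\jump{\bu})_j=\beta d\,n_I\sigma_{Ij}\,y_f(\bu)$. Hence
\begin{equation}\label{eq:point}
\begin{aligned}
  \frac{a_C(\bphi,\bu)-W(\bphi,\bu)}{m_p}
  ={}&\varepsilon(\bphi)\varepsilon(\bu)
  -\sum_{f\ni p}\big(y_f(\bphi)\varepsilon(\bu)+\varepsilon(\bphi)y_f(\bu)\big)\\
  &+\beta d\sum_{f\ni p}y_f(\bphi)y_f(\bu).
\end{aligned}
\end{equation}
The right-hand side is symmetric. For $\bphi=\bu$ it is \eqref{eq:squares}, with
$\gamma=\beta d$ and with $\kappa$ the number of faces that contain $p$. A point
of a cube lies on at most $d$ faces, so $\kappa\leq d\leq\gamma$ and
\eqref{eq:squares} is non-negative.

Thus $W$ and $a$ are symmetric and positive semidefinite, which gives (i), (ii),
and the non-negativity in (iii). Finally, the symmetry of $a$ yields
\[
  \frac{\mathrm dE}{\mathrm dt}
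  =\ip{\dot\bu}{\rho\ddot\bu}{\Omega}+a(\dot\bu,\bu)
  =\ip{\dot\bu}{\rho\ddot\bu-\cD^{tot}\bu}{\Omega}=0. \qedhere
\]
\end{proof}

\begin{remark}
The condition $\beta\geq1$ was used only for the sign of \eqref{eq:squares}.
Statements (i) and (ii), and the conservation of $E$, hold for every $\beta$. By
\eqref{eq:split} and \eqref{eq:aC}, $E$ reduces to the energies denoted
$\widetilde E$, $E_d$, and $E_I$ in \cite{AD} in the three cases considered there.
The definition of an SBP operator in \cite{AD} also asks that $W$ vanish to the
order of accuracy on smooth functions. This is inherited directly from $R_{xx}$,
since \eqref{eq:W} is a quadrature of one-dimensional remainders.
\end{remark}

\begin{remark}
Suppose that an operator is only known to satisfy \eqref{eq:green} with some
symmetric positive semidefinite $W$, which need not be linear in $C$. The proof
then applies to $a_C-W$, and (ii) and (iii) follow as before.
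\end{remark}

\subsection{The stability limit}
Since the fields \eqref{eq:rankone} are themselves admissible, the reduction loses
nothing, and it also tells us when stability fails. The following complement is
not needed for Theorem~\ref{thm:main}. It assumes that $D_x$ is exact for affine
functions and that $R_{xx}(b)$ annihilates them, as is the case for the operators
mentioned in Section~\ref{sec:sbp}.

\begin{proposition}
Let $\beta<1$, let $C$ be admissible, and suppose that $d$ displacement faces meet
at a corner $p$ of some block. For all sufficiently large $\lambda$, the scheme
with zero data and the admissible stiffness
$C_{IjK\ell}+\lambda\delta_{Ij}\delta_{K\ell}\chi_p$ has an exponentially growing
solution.
\end{proposition}

\begin{proof}
Take $\sigma_{Ij}=\delta_{Ij}$. Let $\bu$ be affine in the reference coordinates
on the block of $p$ and zero on all other blocks. Since $F(p)$ is invertible, the
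$d$ normals at $p$ are linearly independent by \eqref{eq:metric}. We can thus
choose $\bu(p)$ so that $y_f(\bu)=1$ for all $f\ni p$, and the gradient of $\bu$
so that $\varepsilon(\bu)=d$. The form \eqref{eq:Wpoint} vanishes on $\bu$, so by
\eqref{eq:point} the added stiffness changes $a(\bu,\bu)$ by
$\lambda m_pd^2(\beta-1)$. Hence $a(\bu,\bu)<0$ for large $\lambda$. As $a$ is
symmetric, $\rho^{-1}\cD^{tot}$ then has an eigenvector $\mathbf v$ with an
eigenvalue $\mu>0$, and $e^{\sqrt\mu\,t}\mathbf v$ solves \eqref{eq:scheme}.
\end{proof}

The material in this example varies on the grid scale. The proposition does not
exclude stability with a smaller $\beta$ for a particular material.

\section{Conclusions}\label{sec:conclusions}
We have reproved that the SBP-SAT scheme of Almquist and Dunham is energy stable
and self-adjoint, in any dimension and for any admissible stiffness. Linearity in
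the stiffness reduces the problem to a rank-one material at one grid point, where
Robin, displacement, and interface conditions all lead to the scalar identity
\eqref{eq:squares}. The factor $d$ in the penalty is the number of faces that meet
at a corner, and $\beta\geq1$ is exactly the condition for stability with all
admissible materials and boundary conditions. Like the original result, ours
assumes diagonal norms, full compatibility, and conforming interfaces.

\end{document}
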